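\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Maximizers for $L^r$--$L^p$ restriction theorems]{Maximizers for $L^r$--$L^p$ restriction theorems with an arbitrary finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite measure on $\R^d$ and let $1<r\le\infty$. We show that every $L^r(\mu)\to L^p(\R^d)$ extension inequality with $p$ above the end-point has a maximizer, and that maximizing sequences are compact up to modulations. No relation between $r$ and $p$ is assumed; the case $p\le r$ was open even for spheres. We also give a compactness criterion that reaches end-point cases and, for every $1<r<\infty$, an end-point inequality without maximizers.
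\end{abstract}

\maketitle

Throughout the paper $\mu$ is a nonzero finite positive Borel measure on $\R^d$, and
$$T_\mu f(x)=\int e^{ix\cdot\xi}f(\xi)\,d\mu(\xi),\qquad f\in L^1(\mu),\quad x\in\R^d.$$
Functions are complex valued, $r'$ is the exponent conjugate to $r$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$.

\begin{definition}
We say that $\mu$ satisfies $(RC)_{r,p}$ if $T_\mu$ is bounded from $L^r(\mu)$ to $L^p(\R^d)$. The operator norm is denoted by $A_{r,p}$, or simply by $A$. The \emph{end-point} is
$$p_0(\mu,r)=\inf\{p\in[1,\infty]:\ \mu\text{ satisfies }(RC)_{r,p}\}.$$
\end{definition}

Since $(RC)_{r,\infty}$ always holds, $(RC)_{r,p}$ holds for all $p>p_0(\mu,r)$.

\begin{definition}
Let $(RC)_{r,p}$ hold. A \emph{maximizer} is a function $f$ with $\|f\|_{L^r(\mu)}=1$ and $\|T_\mu f\|_p=A$. A \emph{maximizing sequence} is a sequence $f_n$ with $\|f_n\|_{L^r(\mu)}=1$ and $\|T_\mu f_n\|_p\to A$.
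\end{definition}

\begin{definition}
A maximizing sequence $f_n$ is \emph{compact up to modulations} if there are a subsequence, points $x_n\in\R^d$ and a maximizer $f$ such that
$$e^{ix_n\cdot\xi}f_n\to f\ \text{ in }L^r(\mu),\qquad T_\mu(e^{ix_n\cdot\xi}f_n)\to T_\mu f\ \text{ in }L^p(\R^d).$$
When $r=\infty$, the first convergence is required in every $L^q(\mu)$ with $q<\infty$ instead. We say that \emph{compactness holds} for $(r,p)$ if every maximizing sequence has this property.
\end{definition}

Our main result is the following.

\begin{thm}\label{cpt}
Let $\mu$ be any nonzero finite positive measure on $\R^d$, and let
$$1<r\le\infty,\qquad p_0(\mu,r)<p\le\infty.$$
Then $T_\mu:L^r(\mu)\to L^p(\R^d)$ has a maximizer, and every maximizing sequence is compact up to modulations.
\end{thm}

\begin{remark}
For $r=2$ and compactly supported $\mu$ this is the theorem of Fanelli, Vega and Visciglia \cite{FVV}. Dropping the compactness of the support is a minor point; the substance of Theorem \ref{cpt} is that $r$ is arbitrary. The condition $p>2$ of \cite{FVV} is automatic, by Lemma \ref{basic} below.
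\end{remark}

\begin{remark}
The earlier existence theorems for $r\ne2$ that we know of concern particular manifolds. Stovall \cite{S} treated the paraboloid. Her method was then adapted, among other cases, to the moment curve and monomial curves \cite{BS1,BS2}, to the cone \cite{NOST}, and recently to the hyperbolic paraboloid \cite{BOS}. In all these works $p>r$.

The result closest to ours is that of Flock and Stovall \cite[Theorem 1.1]{FS}. They prove the conclusion of Theorem \ref{cpt} for the sphere $\Sph^{d-1}$ when $p>\max\{r,\frac{d+1}{d-1}r'\}$ and the extension estimate holds near $(r,p)$. They suggest that the hypothesis $p>r$ is an artifact of the proof, and Theorem \ref{cpt} confirms this.

For $p\le r$, maximizers on spheres were known in special cases where constants can be shown to be optimal. These include even integers $p$ \cite{CO} and, through H\"older's inequality, the exponents for which constants maximize the $L^2$ estimate, such as $p\ge4$ on $\Sph^2$ \cite{F,TX}. Ciccone and Sousa \cite{CS} record existence in the diagonal case $p=r$ as open in general.
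\end{remark}

Combining Theorem \ref{cpt} with the estimates of Zygmund \cite{Z} and Tomas \cite{T} gives the first two cases of the next statement. The third follows from $L^r(\sigma)\subset L^q(\sigma)$.

\begin{cor}\label{sphere}
Let $\sigma$ be the surface measure of $\Sph^{d-1}$, $d\ge2$. Maximizers for $T_\sigma$ exist, and compactness holds, in each of the following cases:
\begin{enumerate}
\item $d=2$, $1<r\le\infty$ and $p>\max\{4,3r'\}$;
\item $2\le r\le\infty$ and $p>\frac{2(d+1)}{d-1}$;
\item $q\le r\le\infty$ and $p>q$, where $q$ is any exponent such that $(RC)_{q,q}$ holds.
\end{enumerate}
\end{cor}

\begin{remark}
In particular the inequality $L^p(\Sph^1)\to L^p(\R^2)$ has a maximizer whenever it is true, that is, for all $p>4$. Proofs of the restriction conjecture for the sphere have been announced in \cite{OAI} for $d=3$ and in \cite{Ch} for $d\ge3$. Granting them, Theorem \ref{cpt} covers all $p>\max\{\frac{2d}{d-1},\frac{d+1}{d-1}r'\}$. We do not use these preprints.
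\end{remark}

For $p<\infty$ we deduce Theorem \ref{cpt} from the following proposition, which uses boundedness only at the pair $(r,p)$.

\begin{prop}\label{CC}
Let $1<r\le\infty$ and $\max\{2,r'\}<p<\infty$, and assume $(RC)_{r,p}$. Let $f_n$ be a maximizing sequence such that
\begin{equation}\label{tight}
\lim_{\ep\to0}\ \limsup_{n\to\infty}\int_{\{|T_\mu f_n|<\ep\}}|T_\mu f_n|^p\,dx=0 .
\end{equation}
Then $f_n$ is compact up to modulations.
\end{prop}

\begin{remark}
As usual in concentration-compactness \cite{L}, one must prevent $T_\mu f_n$ from splitting into profiles $u_j=T_\mu\phi_j$ that drift apart. In \cite{S,FS} this is done with the inequality $\sum_j\|\phi_j\|_{L^r}^{\max\{r,r'\}}\le1$ and convexity, which requires $p>r$. We do not estimate the $\phi_j$. We show instead that, after suitable translations,
$$\Big\|\Big(\sum_j|u_j|^s\Big)^{1/s}\Big\|_p\le A,\qquad s=\max\{2,r'\}.$$
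Since $s<p$, two overlapping profiles give a strict gain over two distant ones, however large $r$ is. The inequality comes from replacing the diverging modulations by characters of a torus. An average over a single phase appears, in the analysis of antipodal caps, in the work of Frank, Lieb and Sabin \cite{FLS}.
\end{remark}

We now turn to the end-point. For $r<\infty$, let
$$A^*=\lim_{\delta\to0}\ \sup\big\{\|T_\mu f\|_p:\ \|f\|_{L^r(\mu)}\le1,\ \mu(\{f\ne0\})\le\delta\big\}.$$
Clearly $A^*\le A$. The next theorem asks only that $p$ be above the end-point for \emph{bounded} data, so it allows $p=p_0(\mu,r)$.

\begin{thm}\label{end}
Let $1<r<\infty$ and $p_0(\mu,\infty)<p<\infty$, and assume $(RC)_{r,p}$. Then compactness holds if and only if $A^*<A$. If $p<r$, then $A^*=0$, so that compactness holds and maximizers exist.
\end{thm}

\begin{remark}
For spheres and monomial curves, criteria of this kind are proved in \cite{FLS,FS,BS2}, with the threshold expressed through the paraboloid or the moment curve. We do not decide whether $A^*<A$ on the line $p=\frac{d+1}{d-1}r'$ for the sphere. An end-point example with $A^*=0$ is given in Remark \ref{example}.
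\end{remark}

Finally, Theorem \ref{cpt} does not extend to $p=p_0(\mu,r)$ for any $1<r<\infty$. For $r=2$ this was shown in \cite{FVV}. Given $0<M<\infty$, let $\mu_M$ be the image of Lebesgue measure on $[-M,M]$ under the map $t\mapsto(t,t^2,\dots,t^d)$.

\begin{thm}\label{sharp}
In each of the following cases $p=p_0(\mu,r)$ and $(RC)_{r,p}$ holds, but there is no maximizer:
\begin{enumerate}
\item $d\mu=(1-|\xi|)_+\,d\xi$, $\ 1<r\le2$, $\ p=r'$;
\item $\mu=\mu_M$, $\ d\ge2$, $\ 2<r<\frac{d^2+d+2}{2}$, $\ p=\frac{d(d+1)}2\,r'$.
\end{enumerate}
\end{thm}

\begin{remark}
For $r=\infty$, compactness can also fail at the end-point. If $\mu$ is Lebesgue measure on a ball, then $p_0(\mu,\infty)=2$, and by Plancherel's theorem the functions $f_n=e^{in|\xi|^2}$ are all maximizers for $p=2$. However, $\|T_\mu f_n\|_\infty\to0$.
\end{remark}

From now on we write $T=T_\mu$.

\section{Proof of Theorem \ref{sharp}}

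We begin with some elementary consequences of boundedness, which are also needed later. For $1<r\le2$, let $B_r$ be the norm of the map $F\mapsto\check F=\int e^{ix\cdot\xi}F(\xi)\,d\xi$ from $L^r(\R^d)$ to $L^{r'}(\R^d)$.

\begin{lem}\label{basic}
Assume $(RC)_{r,p}$ with $1<r\le\infty$ and $p<\infty$. Then:
\begin{enumerate}
\item $Th(x)\to0$ as $|x|\to\infty$, for every $h\in L^1(\mu)$;
\item $p\ge\max\{2,r'\}$;
\item if $p=r'$, then $d\mu=w\,d\xi$ with $w\in L^\infty$, and $A^*=A=B_r\|w\|_\infty^{1/r'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $h$ is bounded, then $Th$ is uniformly continuous and belongs to $L^p$, so it vanishes at infinity. The general case follows from $\|Th\|_\infty\le\|h\|_{L^1(\mu)}$.

(2) Suppose that $p<2$. Then $T1\in L^p\cap L^\infty\subset L^2$, so $d\mu=w\,d\xi$ with $w\in L^1\cap L^2$. Let $f_n=e^{in|\xi|^2}$. Then $\|Tf_n\|_2$ is a positive constant. On the other hand $\|Tf_n\|_\infty\to0$: this is the dispersive estimate if $w$ is a Schwartz function, and it follows in general by approximating $w$ in $L^1$. This contradicts $\|Tf_n\|_2^2\le\|Tf_n\|_p^p\|Tf_n\|_\infty^{2-p}$.

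Next, if $Q$ is a cube of side $\delta$, then $|T\one_Q(x)|\ge\mu(Q)/2$ for $|x|\le c_d/\delta$. Hence
\begin{equation}\label{cube}
\mu(Q)^{1/r'}\le C|Q|^{1/p}.
\end{equation}
If $p<r'$, subdividing cubes in \eqref{cube} gives $\mu=0$, which is excluded.

(3) By \eqref{cube}, $\mu$ has a bounded density $w$, and by (2), $r\le2$. We have
\begin{equation}\label{HY}
\|Tf\|_{r'}\le B_r\|fw\|_r=B_r\Big(\int|f|^rw^{r-1}\,d\mu\Big)^{1/r},
\end{equation}
so $A\le B_r\|w\|_\infty^{1/r'}$. Let $\xi_0$ be a Lebesgue point of $w$ with $w(\xi_0)>0$. Take $F\in C_c(\R^d)$ and put $f_\delta(\xi)=\delta^{-d/r}F((\xi-\xi_0)/\delta)$. As $\delta\to0$, we have $w(\xi_0+\delta\,\cdot)\to w(\xi_0)$ in $L^r_{loc}$. Therefore
$$\|f_\delta\|_{L^r(\mu)}\to w(\xi_0)^{1/r}\|F\|_r,\qquad
\|Tf_\delta\|_{r'}=\big\|\big(F\,w(\xi_0+\delta\,\cdot)\big)^{\vee}\big\|_{r'}\to w(\xi_0)\|\check F\|_{r'}.$$
Since $\mu(\{f_\delta\neq0\})\to0$, we get $A^*\ge B_r\,w(\xi_0)^{1/r'}$. It remains to take the supremum over $\xi_0$.
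\end{proof}

\noindent{\bf Case (1).}
Here $w=(1-|\xi|)_+$. By \eqref{HY} and Lemma \ref{basic}, $(RC)_{r,r'}$ holds, $p_0(\mu,r)=r'$ and $A=B_r$. Since $w<1$ almost everywhere, \eqref{HY} gives $\|Tf\|_{r'}<A\|f\|_{L^r(\mu)}$ for every $f\ne0$.

\medskip
\noindent{\bf Case (2).}
Drury \cite{D} proved that, for $1\le r<\frac{d^2+d+2}2$ and $p=\frac{d(d+1)}2r'$,
$$\Big\|\int_\R e^{i(x_1t+\dots+x_dt^d)}f(t)\,dt\Big\|_p\le C\|f\|_{L^r(\R)}.$$
This gives $(RC)_{r,p}$ for $\mu_M$. Replacing $f(t)$ by $f(t/\delta)$ multiplies the ratio $\|Tf\|_q/\|f\|_{L^r}$ by $\delta^{\frac1{r'}-\frac{d(d+1)}{2q}}$. Hence $p_0(\mu_M,r)=p$, and $A=A_{r,p}$ does not depend on $M$. This scaling step is the one used in \cite{FVV}.

Suppose that $f$ is a maximizer for $\mu_M$. Extended by zero, it is a maximizer for $\mu=\mu_{2M}$ which vanishes on a set $E$ with $\mu(E)>0$. Let $u=Tf$ and choose $x_0$ with $u(x_0)\ne0$. Put $\phi=e^{-ix_0\cdot\xi}\one_E$ and $v=T\phi$. Then $v(x_0)=\mu(E)\neq0$, and so $c=\frac p2\int|u|^{p-2}|v|^2\,dx>0$. By convexity of $\lambda\mapsto\lambda^{p/2}$, for $t>0$,
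$$\tfrac12\big(|u+tv|^p+|u-tv|^p\big)\ge\big(|u|^2+t^2|v|^2\big)^{p/2}\ge|u|^p+\tfrac p2\,t^2|u|^{p-2}|v|^2 .$$
We integrate and use $\|f\pm t\phi\|^r_{L^r(\mu)}=1+t^r\mu(E)$. This gives
$$A^p+ct^2\le A^p\big(1+t^r\mu(E)\big)^{p/r}=A^p+O(t^r).$$
Since $r>2$, this is false for small $t$. \hfill$\Box$

\section{Proof of Proposition \ref{CC} and Theorem \ref{cpt}}

The main point is the following lemma. It is essential that two of the profiles need not be translated.

\begin{lem}\label{key}
Assume $(RC)_{r,p}$ with $1<r\le\infty$ and $p<\infty$, and let $s=\max\{2,r'\}$. Let $\|f_n\|_{L^r(\mu)}\le1$. Let $N\ge2$, and let $x_n^1,\dots,x_n^N\in\R^d$ satisfy $|x_n^j-x_n^k|\to\infty$ for $j\ne k$. Suppose that
$$Tf_n(\,\cdot+x_n^j)\to u_j\quad\text{locally uniformly},\qquad j=1,\dots,N.$$
Then there are $a_1,\dots,a_N\in\R^d$, with $a_1=a_2=0$, such that
\begin{equation}\label{vector}
\Big\|\Big(\sum_{j=1}^N|u_j(\,\cdot-a_j)|^s\Big)^{1/s}\Big\|_p\le A .
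\end{equation}
\end{lem}

\begin{proof}
Replacing $f_n$ by $e^{ix_n^1\cdot\xi}f_n$ and $x_n^j$ by $x_n^j-x_n^1$, we may assume that $x_n^1=0$.

\smallskip
\noindent{\bf First step}: {\em removing the bounded relations among the $x_n^j$.}

By a diagonal argument we pass to a subsequence along which every rational linear combination of the sequences $\mathbf x^j=(x_n^j)_n$ either converges or tends to infinity in norm. Let $V$ be the $\Q$-vector space spanned by $\mathbf x^1,\dots,\mathbf x^N$, and let $V_0$ be the subspace of convergent sequences. Since $\mathbf x^2\notin V_0$, we can write $V=W\oplus V_0$ with $\mathbf x^2\in W$. Decompose
$$\mathbf x^j=\mathbf w^j+\mathbf z^j,\qquad\mathbf w^j\in W,\quad\mathbf z^j\in V_0,\qquad a_j=\lim_{n\to\infty}z_n^j .$$
Then $a_1=a_2=0$. The $\mathbf w^j$ are pairwise distinct, because $\mathbf x^j-\mathbf x^k\notin V_0$ for $j\ne k$. Moreover
\begin{equation}\label{vj}
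Tf_n(\,\cdot+w_n^j)\to v_j:=u_j(\,\cdot-a_j)\quad\text{locally uniformly,}
\end{equation}
and $v_j\in L^p$ by Fatou's lemma.

Take a basis $\mathbf y^1,\dots,\mathbf y^m$ of $W$. After dividing it by a common denominator, we have $\mathbf w^j=\sum_lk_{jl}\mathbf y^l$, with pairwise distinct vectors $k_j=(k_{jl})_l\in\Z^m$. Nonzero elements of $W$ are not in $V_0$, so
\begin{equation}\label{indep}
\Big|\sum_{l=1}^m\kappa_l\,y_n^l\Big|\to\infty\qquad\text{for every }\kappa\in\Z^m\setminus\{0\}.
\end{equation}

\smallskip
\noindent{\bf Second step}: {\em equidistribution.}

Let $d\theta$ be the normalized Haar measure of $\T^m=(\R/2\pi\Z)^m$. Define $\theta_n(\xi)=(y_n^1\cdot\xi,\dots,y_n^m\cdot\xi)\in\T^m$, so that $e^{iw_n^j\cdot\xi}=e^{ik_j\cdot\theta_n(\xi)}$. We claim that, for every bounded continuous function $H$ on $\R^d\times\T^m$,
\begin{equation}\label{equi}
\int H(\xi,\theta_n(\xi))\,d\mu(\xi)\to\int_{\T^m}\int H(\xi,\theta)\,d\mu(\xi)\,d\theta .
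\end{equation}
This is Weyl's argument. If $H=h(\xi)e^{i\kappa\cdot\theta}$, the left side equals $Th(\sum_l\kappa_ly_n^l)$. Thus \eqref{equi} is trivial for $\kappa=0$, and for $\kappa\neq0$ it follows from \eqref{indep} and Lemma \ref{basic}(1). For general $H$, the Fej\'er means $H_K$ in the variable $\theta$ are finite sums of such functions. By dominated convergence, $\int\sup_\theta|H_K(\xi,\theta)-H(\xi,\theta)|\,d\mu(\xi)\to0$ as $K\to\infty$. This proves the claim.

\smallskip
\noindent{\bf Third step}: {\em duality.}

For $g\in C_c(\R^d)$ let $Rg(\xi)=\int e^{ix\cdot\xi}g(x)\,dx$, a bounded continuous function. Since $\int(Tf)\,g\,dx=\int f\,Rg\,d\mu$, we have $\|Rg\|_{L^{r'}(\mu)}\le A\|g\|_{p'}$. Fix $g_1,\dots,g_N\in C_c(\R^d)$ and put
$$G_\theta(x)=\sum_{j=1}^Ne^{ik_j\cdot\theta}g_j(x).$$
By \eqref{vj},
$$\sum_j\int v_jg_j\,dx=\lim_{n\to\infty}\int f_n(\xi)\sum_je^{ik_j\cdot\theta_n(\xi)}Rg_j(\xi)\,d\mu(\xi).$$
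Apply H\"older's inequality, and then \eqref{equi} with $H(\xi,\theta)=|RG_\theta(\xi)|^{r'}$; note that $r'<\infty$. This gives the first line of
\begin{align*}
\Big|\sum_j\int v_jg_j\,dx\Big|
&\le\Big(\int_{\T^m}\|RG_\theta\|_{L^{r'}(\mu)}^{r'}\,d\theta\Big)^{1/r'}\\
&\le A\Big(\int_{\T^m}\|G_\theta\|_{p'}^{s}\,d\theta\Big)^{1/s}\\
&\le A\,\Big\|\Big(\int_{\T^m}|G_\theta|^s\,d\theta\Big)^{1/s}\Big\|_{p'}\\
&\le A\,\Big\|\Big(\sum_j|g_j|^{s'}\Big)^{1/s'}\Big\|_{p'} .
\end{align*}
The second line uses the bound for $R$ and $r'\le s$. The third is Minkowski's inequality, which applies because $p'\le2\le s$ by Lemma \ref{basic}(2). The fourth is the Hausdorff--Young inequality on $\T^m$, which applies because $s\ge2$ and the $k_j$ are distinct. The duality between $L^p(\R^d;\ell^s)$ and $L^{p'}(\R^d;\ell^{s'})$ now yields \eqref{vector}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{CC}.}
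Let $s=\max\{2,r'\}$, so that $s<p$. Put
$$U_n=Tf_n,\qquad\omega(\ep)=\limsup_{n\to\infty}\int_{\{|U_n|<\ep\}}|U_n|^p\,dx .$$
Modulating $f_n$ translates $U_n$, and neither this operation nor passing to a subsequence increases $\omega$. By H\"older's inequality,
$$\|U_n\|_\infty\le\mu(\R^d)^{1/r'},\qquad|U_n(x+y)-U_n(x)|\le\|e^{iy\cdot\xi}-1\|_{L^{r'}(\mu)} .$$
The last norm tends to zero with $y$, by dominated convergence. So the $U_n$ are uniformly bounded and uniformly equicontinuous. By the Arzel\`a--Ascoli theorem, any sequence of translates of the $U_n$ has a locally uniformly convergent subsequence, and the limit is in $L^p$ by Fatou's lemma.

\smallskip
\noindent{\bf First step}: {\em a nonzero weak limit.}

Since $A>0$, by \eqref{tight} there is $\ep_0>0$ with $\omega(\ep_0)<A^p$. For large $n$ the set $\{|U_n|\ge\ep_0\}$ is then nonempty, and after a modulation we may assume that $|U_n(0)|\ge\ep_0$. Along a subsequence, $f_n\rightharpoonup f$ weakly in $L^r(\mu)$ (weakly-$*$ if $r=\infty$), and $\|f\|_{L^r(\mu)}\le1$. Hence $U_n\to u_1:=Tf$ pointwise, and therefore locally uniformly. In particular $u_1(0)\ne0$.

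\smallskip
\noindent{\bf Second step}: {\em for every $\ep>0$, the sets $\{|U_n|\ge\ep\}$ lie in a ball independent of $n$.}

Each of these sets is bounded, by Lemma \ref{basic}(1). If the claim fails, then along a subsequence there are points $x_n^2$ with $|x_n^2|\to\infty$ and $\inf_n|U_n(x_n^2)|>0$. We may assume that $U_n(\,\cdot+x_n^2)\to u_2$ locally uniformly, and then $u_2(0)\ne0$. Define
$$\eta=\int\Big[\big(|u_1|^s+|u_2|^s\big)^{p/s}-|u_1|^p-|u_2|^p\Big]\,dx .$$
Since $p/s>1$, the integrand is nonnegative, and it is positive near the origin. Thus $\eta>0$. By \eqref{tight} we can fix $\ep>0$ with $\omega(\ep)<\eta$.

Let $S_n=\{|U_n|\ge\ep\}$. By equicontinuity there is $\rho>0$ such that $|U_n|\ge\ep/2$ on $B(x,\rho)$ for all $n$ and all $x\in S_n$. Since $\|U_n\|_p\le A$, a $2\rho$-separated subset of $S_n$ has at most $(2A/\ep)^p/|B(0,\rho)|$ points. So $S_n$ is covered by a bounded number of balls of radius $2\rho$. Passing to a subsequence, we may assume that this number is constant.

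List the centres of these balls after the two points $x_n^1=0$ and $x_n^2$. Along a further subsequence, the difference of any two sequences in the list is either bounded or tends to infinity. Call two sequences equivalent if their difference is bounded, and keep the first one in each class. We obtain $x_n^1,x_n^2,\dots,x_n^N$ and $L<\infty$ such that
$$|x_n^j-x_n^k|\to\infty\quad(j\ne k),\qquad S_n\subset\bigcup_{j=1}^NB(x_n^j,L).$$
We may also assume that $U_n(\,\cdot+x_n^j)\to u_j$ locally uniformly for every $j$. Then
\begin{equation}\label{upper}
A^p=\lim_{n\to\infty}\|U_n\|_p^p\le\omega(\ep)+\sum_{j=1}^N\|u_j\|_p^p .
\end{equation}
On the other hand, apply Lemma \ref{key}. Since $a_1=a_2=0$ and the function $t\mapsto t^{p/s}$ is superadditive, it gives
\begin{equation}\label{lower}
A^p\ge\int\big(|u_1|^s+|u_2|^s\big)^{p/s}\,dx+\sum_{j=3}^N\|u_j\|_p^p=\eta+\sum_{j=1}^N\|u_j\|_p^p .
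\end{equation}
Together, \eqref{upper} and \eqref{lower} imply $\eta\le\omega(\ep)$, contrary to the choice of $\ep$.

\smallskip
\noindent{\bf Third step}: {\em strong convergence.}

By the second step and local uniform convergence, $A^p\le\omega(\ep)+\|Tf\|_p^p$ for every $\ep>0$. Hence $\|Tf\|_p\ge A$. It follows that $\|f\|_{L^r(\mu)}=1$ and that $f$ is a maximizer. Since $U_n\to Tf$ pointwise and $\|U_n\|_p\to\|Tf\|_p$, we have $U_n\to Tf$ in $L^p$.

If $r<\infty$, weak convergence and convergence of the norms give $f_n\to f$ in the uniformly convex space $L^r(\mu)$.

If $r=\infty$, put $h=1-|f|\ge0$. Then $|f\pm h|\le1$, so $\|Tf\pm Th\|_p\le A=\|Tf\|_p$. Strict convexity of $L^p$ forces $Th=0$. In particular $\int h\,d\mu=Th(0)=0$, that is, $|f|=1$ almost everywhere. Consequently
\begin{equation}\label{unimod}
\|f_n-f\|_{L^2(\mu)}^2\le2\mu(\R^d)-2\operatorname{Re}\int f_n\bar f\,d\mu\to0 .
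\end{equation}
The sequence is uniformly bounded, so it converges in every $L^q(\mu)$ with $q<\infty$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{cpt}.}
Let $f_n$ be a maximizing sequence.

\smallskip
\noindent{\bf The case $p<\infty$.}
As in \cite{FVV}, choose $\bar p$ with $p_0(\mu,r)<\bar p<p$. By Lemma \ref{basic}(2), $\max\{2,r'\}\le\bar p<p$. Moreover
$$\int_{\{|Tf_n|<\ep\}}|Tf_n|^p\,dx\le\ep^{p-\bar p}A_{r,\bar p}^{\bar p}.$$
Thus \eqref{tight} holds, and Proposition \ref{CC} applies.

\smallskip
\noindent{\bf The case $p=\infty$.}
This case is elementary; compare \cite{FVV,FS}. By H\"older's inequality, $A=\mu(\R^d)^{1/r'}$. After a modulation we may assume that $|\int f_n\,d\mu|=|Tf_n(0)|\to A$. Along a subsequence, $f_n$ has a weak (or weak-$*$) limit $f$, with $\|f\|_{L^r(\mu)}\le1$ and $|\int f\,d\mu|=A$. By the equality case of H\"older's inequality, $f$ is a constant of norm one, and it is a maximizer. Strong convergence follows from uniform convexity if $r<\infty$, and from \eqref{unimod} if $r=\infty$. Finally, $\|Tf_n-Tf\|_\infty\le\|f_n-f\|_{L^1(\mu)}\to0$. \hfill$\Box$

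\section{Proof of Theorem \ref{end}}

Fix $\bar p$ with $p_0(\mu,\infty)<\bar p<p$. By Lemma \ref{basic}(2), $p>\bar p\ge2$.

\begin{lem}\label{split}
Under the hypotheses of Theorem \ref{end}, let $b_n$ and $c_n$ be bounded sequences in $L^r(\mu)$ such that $\mu(\{c_n\ne0\})\to0$ and
\begin{equation}\label{ui}
\lim_{M\to\infty}\limsup_{n\to\infty}\int_{\{|b_n|>M\}}|b_n|^r\,d\mu=0 .
\end{equation}
Then the sequence $b_n$ satisfies \eqref{tight}, and
\begin{equation}\label{orth}
\|T(b_n+c_n)\|_p^p=\|Tb_n\|_p^p+\|Tc_n\|_p^p+o(1).
\end{equation}
\end{lem}

\begin{proof}
Write $b_n=b_n'+b_n''$ with $b_n'=b_n\one_{\{|b_n|\le M\}}$. At each point, either $|Tb_n|\le2|Tb_n'|$ or $|Tb_n|\le2|Tb_n''|$. Hence
$$\int_{\{|Tb_n|<\ep\}}|Tb_n|^p\,dx\le\ep^{p-\bar p}\big(2MA_{\infty,\bar p}\big)^{\bar p}+\big(2A\|b_n''\|_{L^r(\mu)}\big)^p .$$
Letting $n\to\infty$, then $\ep\to0$, and then $M\to\infty$, we obtain \eqref{tight}.

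Let $S_n=\{|Tb_n|\ge\ep\}$, so that $|S_n|\le C\ep^{-p}$. Since
$$\|Tc_n\|_\infty\le\mu(\{c_n\ne0\})^{1/r'}\|c_n\|_{L^r(\mu)}\to0,$$
we have $\|\one_{S_n}Tc_n\|_p\to0$ for each fixed $\ep$. By \eqref{tight}, $\limsup_n\|\one_{S_n^c}Tb_n\|_p\to0$ as $\ep\to0$. Thus, up to errors that are arbitrarily small in $L^p$ for large $n$, the functions $Tb_n$ and $Tc_n$ have the disjoint supports $S_n$ and $S_n^c$. They are bounded in $L^p$, so \eqref{orth} follows.
\end{proof}

By the definition of $A^*$, there is a sequence $\psi_n$ with
$$\|\psi_n\|_{L^r(\mu)}\le1,\qquad\mu(\{\psi_n\ne0\})\to0,\qquad\|T\psi_n\|_p\to A^*.$$

\smallskip
\noindent{\bf First step}: {\em if $A^*=A$, compactness fails.}

In this case $\psi_n/\|\psi_n\|_{L^r(\mu)}$ is a maximizing sequence. Any modulations of it tend to zero in measure, so they cannot converge to a function of norm one.

\smallskip
\noindent{\bf Second step}: {\em if $p<r$, then $A^*=0$.}

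Let $\|b\|_{L^r(\mu)}=1$ and $t>0$. Since $b\one_{\{\psi_n\ne0\}}\to0$ in $L^r(\mu)$, we have $\|b+t\psi_n\|_{L^r(\mu)}^r\le1+t^r+o(1)$. Applying \eqref{orth} with $b_n=b$ and $c_n=t\psi_n$, we get
$$\|Tb\|_p^p+t^p(A^*)^p\le A^p(1+t^r)^{p/r}.$$
The supremum over $b$ gives $t^p(A^*)^p=O(t^r)$ as $t\to0$. Hence $A^*=0$.

\smallskip
\noindent{\bf Third step}: {\em if $A^*<A$, compactness holds.}

By parts (2) and (3) of Lemma \ref{basic}, $p>r'$. Let $f_n$ be a maximizing sequence. We split it by the classical argument of Kadec and Pe\l czy\'nski \cite{KP}. Along a subsequence, the limit
$$\beta(M)=\lim_{n\to\infty}\int_{\{|f_n|\le M\}}|f_n|^r\,d\mu$$
exists for every positive integer $M$, and it increases with $M$ to some $\beta\in[0,1]$. Let $M_n\to\infty$ so slowly that $b_n=f_n\one_{\{|f_n|\le M_n\}}$ satisfies $\|b_n\|_{L^r(\mu)}^r\to\beta$. Put $c_n=f_n-b_n$. Then
$$\lim_{n\to\infty}\int_{\{|b_n|>M\}}|b_n|^r\,d\mu=\beta-\beta(M),$$
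so \eqref{ui} holds. Also $\mu(\{c_n\ne0\})\le M_n^{-r}$ and $\|c_n\|_{L^r(\mu)}^r\to1-\beta$. By \eqref{orth},
$$A^p\le A^p\beta^{p/r}+(A^*)^p(1-\beta)^{p/r}.$$
If $p\ge r$, the right side is at most $A^p\beta+(A^*)^p(1-\beta)$, and $A^*<A$ forces $\beta=1$. If $p<r$, then $A^*=0$ by the second step, and again $\beta=1$.

The equality $\beta=1$ means that $f_n$ itself satisfies \eqref{ui}. By Lemma \ref{split} it satisfies \eqref{tight}, and Proposition \ref{CC} completes the proof. \hfill$\Box$

\begin{remark}\label{example}
Let $d=1$ and $d\mu=w\,d\xi$, where $w=|\xi|^{-1/2}\big|\log|\xi|\big|^{-1}\one_{\{|\xi|<1/2\}}$. Since $w\in L^1\cap L^2$, we have $p_0(\mu,\infty)=2$. For $1<r<\infty$, the inequalities of Hausdorff--Young and H\"older give
$$\|Tf\|_{2r'}\le C\,\|f\|_{L^r(\mu)}\,\|w\one_{\{f\ne0\}}\|_2^{1/r'} .$$
On the other hand, \eqref{cube} with $Q=[0,\delta]$ excludes every $p<2r'$. Thus $p_0(\mu,r)=2r'$, and $A^*=0$ for $p=2r'$. By Theorem \ref{end}, this measure has maximizers at the end-point for every $1<r<\infty$.
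\end{remark}

\begin{thebibliography}{99}

\bibitem{BS1} C. Biswas and B. Stovall, \emph{Existence of extremizers for Fourier restriction to the moment curve}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{BS2} C. Biswas and B. Stovall, \emph{Sharp Fourier restriction to monomial curves}, arXiv:2302.05317.

\bibitem{BOS} B. Bruce, D. Oliveira e Silva and B. Stovall, \emph{Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}, arXiv:2607.13181.

\bibitem{CO} E. Carneiro and D. Oliveira e Silva, \emph{Some sharp restriction inequalities on the sphere}, Int. Math. Res. Not. 2015, no. 17, 8233--8267.

\bibitem{Ch} P.-h. Chung, \emph{The sharp Fourier extension estimate for the sphere}, arXiv:2611.11060.

\bibitem{CS} V. Ciccone and M. Sousa, \emph{Global and local maximizers for some Fourier extension estimates on the sphere}, arXiv:2312.07309.

\bibitem{D} S. W. Drury, \emph{Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier (Grenoble) 35 (1985), 117--123.

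\bibitem{FVV} L. Fanelli, L. Vega and N. Visciglia, \emph{On the existence of maximizers for a family of restriction theorems}, Bull. Lond. Math. Soc. 43 (2011), 811--817.

\bibitem{FS} T. C. Flock and B. Stovall, \emph{On extremizing sequences for adjoint Fourier restriction to the sphere}, Adv. Math. (2024); arXiv:2204.10361.

\bibitem{F} D. Foschi, \emph{Global maximizers for the sphere adjoint Fourier restriction inequality}, J. Funct. Anal. 268 (2015), 690--702.

\bibitem{FLS} R. L. Frank, E. H. Lieb and J. Sabin, \emph{Maximizers for the Stein--Tomas inequality}, Geom. Funct. Anal. 26 (2016), 1095--1134.

\bibitem{KP} M. I. Kadec and A. Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. 21 (1962), 161--176.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

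\bibitem{NOST} G. Negro, D. Oliveira e Silva, B. Stovall and J. Tautges, \emph{Exponentials rarely maximize Fourier extension inequalities for cones}, arXiv:2302.00356.

\bibitem{OAI} OpenAI, \emph{Diagonal Fourier extension for positively curved surfaces in three dimensions}, preprint (2026), github.com/openai/math.

\bibitem{S} B. Stovall, \emph{Extremizability of Fourier restriction to the paraboloid}, Adv. Math. 360 (2020); arXiv:1804.03605.

\bibitem{TX} H. Tang and Z. Xu, \emph{Sharp Fourier extension inequalities on $\Sph^2$ for all $q>4$}, arXiv:2611.20898.

\bibitem{T} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
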